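\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Newton polygons of random $p$-divisible groups]{Newton polygons and
$a$-numbers of random $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
In \cite{cezb13} Cais, Ellenberg and Zureick-Brown defined random
principally quasi-polarized $p$-divisible groups over a finite field, as a
Cohen--Lenstra model at the characteristic. They found the laws of the
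$p$-rank and the $a$-number, two invariants that can be read off from the
$p$-torsion. The Newton polygon cannot be read off in this way, and to our
knowledge its law has remained undetermined. In this paper we determine it,
jointly with the $a$-number, over every finite field and in every dimension.

The answer involves only coin tosses and triangular matrices. The Newton
polygon is distributed as the lower convex hull of a symmetric lattice path
whose first half has independent steps. The $a$-number is distributed, jointly
with it, as the corank of a random matrix whose size is the number of peaks of
that path. We deduce the limiting law in large dimension. We also treat
unpolarized groups and, for the Newton point alone, all split reductive
groups. Our results concern the model itself, and we make no claim about
how well it describes families of curves or abelian varieties.

\subsection{Random Dieudonn\'e modules}\label{sub.model}
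Let $k$ be a finite field with $q$ elements and characteristic $p$. Throughout
the paper
\[
x:=1/q.
\]
Let $\mathcal O=W(k)$ and $L=\mathcal O[1/p]$, with Frobenius automorphism
$\sigma$ and valuation normalized by $\val(p)=1$. For integers $c,d\ge0$ put
$h=c+d$ and
\[
\mathcal X_{c,d}:=GL_h(\mathcal O)\diag(1^c,p^d)\,GL_h(\mathcal O),
\]
where the exponents indicate repetition. This is the set of $b\in GL_h(L)$
such that $b$ and $pb^{-1}$ are integral and $\val\det b=d$. Each such $b$
defines a Dieudonn\'e module $D=\mathcal O^h$, with $F=b\sigma$ and
$V=pF^{-1}$, and hence a $p$-divisible group over $k$.

Next give $\mathcal O^{2g}$ the standard symplectic form
$\langle\cdot,\cdot\rangle$ with antidiagonal Gram matrix, and put
\[
\mathcal Y_g:=Sp_{2g}(\mathcal O)\diag(1^g,p^g)\,Sp_{2g}(\mathcal O).
\]
This is the set of integral symplectic similitudes with multiplier $p$. Its
elements define principally quasi-polarized $p$-divisible groups of dimension
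$g$.

Each of these double cosets has a unique probability measure invariant under
left and right translation by the compact group in question. A \emph{random}
element is one chosen according to this measure. For $\mathcal Y_g$ this is
the model of \cite{cezb13}.

By a \emph{polygon of type} $(c,d)$ we mean a convex piecewise linear function
$\xi$ on $[0,h]$, with $\xi(0)=0$ and $\xi(h)=d$, whose slopes lie in $[0,1]$
and whose break points lie in $\mathbb Z^2$. A polygon of type $(g,g)$ is
\emph{symmetric} if the slopes $\lambda$ and $1-\lambda$ always have the same
multiplicity. The Newton polygon $\xi_b$ of $(L^h,b\sigma)$ has type $(c,d)$
for $b\in\mathcal X_{c,d}$, and it is symmetric for $b\in\mathcal Y_g$.

The subspaces
\[
I(b):=FD/pD,\qquad J(b):=VD/pD
\]
of $k^h$ have dimensions $c$ and $d$. They are Lagrangian when
$b\in\mathcal Y_g$. The \emph{$a$-number} of $b$ is
\[
a(b):=\dim D/(FD+VD)=\dim\bigl(I(b)\cap J(b)\bigr).
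\]

\subsection{Lattice paths}
A \emph{word of type} $(c,d)$ is a sequence $w=w_1\dots w_h$ of $c$ zeros and
$d$ ones. Its \emph{path} joins the points $(i,w_1+\dots+w_i)$ for
$0\le i\le h$. We write $\xi_w$ for the largest convex function lying on or
below the path. It is a polygon of type $(c,d)$. We also put
\begin{align*}
\inv(w)&:=\#\{(i,j): i<j,\ w_i=1,\ w_j=0\},\\
\des(w)&:=\#\{i: w_i=1,\ w_{i+1}=0\}.
\end{align*}
Thus $\des(w)$, the number of \emph{descents}, counts the peaks of the path.

A word of length $2g$ is \emph{symmetric} if $w_{2g+1-i}=1-w_i$ for all $i$.
It then has the form
\begin{equation}\label{eq.eps}
w=\epsilon_g\dots\epsilon_2\,\epsilon_1\,(1-\epsilon_1)(1-\epsilon_2)\dots
(1-\epsilon_g)
\end{equation}
with arbitrary $\epsilon_j\in\{0,1\}$, and $\xi_w$ is symmetric. For such a
word we put
\[
e(w):=\sum_{j=1}^g j\epsilon_j=\sum_{i=1}^g(w_1+\dots+w_i).
\]

\subsection{Triangular matrices}
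For $s\ge0$ let $\mathcal T_s$ be the space of $s\times s$ matrices over $k$
whose $(i,j)$ entry vanishes whenever $i+j>s$. Let $z$ be an indeterminate.
We write $R_s(z)$ for the average of $z^{s-\rk T}$ over all
$T\in\mathcal T_s$, and $S_s(z)$ for its average over the symmetric matrices
in $\mathcal T_s$. For example $R_0=S_0=1$, $R_1=S_1=z$, and
\[
S_2=(1-x)z+xz^2,\qquad S_3=(1-x)z+x(1-x)z^2+x^2z^3.
\]
We will see in \ref{sub.products} that these polynomials are computed by the
recursions
\begin{align}
R_{s+1}(z)&=R_s(z)+(z-1)R_s(xz),\label{eq.R}\\
S_{s+2}(z)&=S_s(z)+(z-1)(1+xz)S_s(xz).\label{eq.S}
\end{align}

\subsection{The joint law of the Newton polygon and the $a$-number}
We write $\qb{n}{i}$ for the Gaussian binomial coefficient in the variable
$x$, taken to be $0$ unless $0\le i\le n$. Put
\[
Z_{c,d}:=\qb{c+d}{d},\qquad Z_g:=\prod_{j=1}^g(1+x^j).
\]

\begin{theorem}\label{thm.pol}
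Let $b$ be a random element of $\mathcal Y_g$, and let $\xi$ be a symmetric
polygon of type $(g,g)$. Then
\[
\sum_{a\ge0}\Prob\bigl(\xi_b=\xi,\ a(b)=a\bigr)z^a
=\frac1{Z_g}\sum_w x^{e(w)}S_{\des(w)}(z),
\]
where $w$ runs over the symmetric words with $\xi_w=\xi$.
\end{theorem}

In other words, the pair $(\xi_b,a(b))$ can be sampled as follows. Choose
independent $\epsilon_1,\dots,\epsilon_g\in\{0,1\}$ with
\begin{equation}\label{eq.coins}
\Prob(\epsilon_j=1)=\frac1{q^j+1},
\end{equation}
and form the word \eqref{eq.eps}. Then take the polygon $\xi_w$ and the corank
of a uniformly chosen symmetric matrix in $\mathcal T_{\des(w)}$.

\begin{theorem}\label{thm.unpol}
Let $b$ be a random element of $\mathcal X_{c,d}$, and let $\xi$ be a polygon
of type $(c,d)$. Then
\[
\sum_{a\ge0}\Prob\bigl(\xi_b=\xi,\ a(b)=a\bigr)z^a
=\frac1{Z_{c,d}}\sum_w x^{\inv(w)}R_{\des(w)}(z),
\]
where $w$ runs over all words with $\xi_w=\xi$.
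\end{theorem}

Both theorems will be proved in section \ref{sec.proofs}.

Take for instance $g=3$, the first dimension in which the $p$-rank does not
determine a symmetric polygon. The polygon with slopes $1/3,2/3$ comes from
the single word $100110$, and the sum in Theorem \ref{thm.pol} is
$x^3S_2=(x^3-x^4)z+x^4z^2$. The supersingular polygon comes from $101010$,
$110100$ and $111000$, and the sum is
\[
x^4S_3+x^5S_2+x^6S_1=x^4z+x^5z^2+x^6z^3.
\]

\subsection{The limit in large dimension}
For $b\in\mathcal Y_g$ let $\xi_b^\circ$ be the symmetric polygon obtained from
$\xi_b$ by deleting the slopes $0$ and $1$. It has type $(\gamma,\gamma)$,
where $g-\gamma$ is the $p$-rank.

\begin{corollary}\label{cor.limit}
As $g\to\infty$, the law of $(\xi^\circ_b,a(b))$ for random $b\in\mathcal Y_g$
converges to a probability law, and the distance in total variation is at most
$q^{-g}/(q-1)$. For a symmetric polygon $\xi$ without slopes $0,1$, the
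limiting probability of $(\xi,a)$ is the coefficient of $z^a$ in
\[
\prod_{j\ge1}(1+x^j)^{-1}\sum_w x^{e(w)}S_{\des(w)}(z),
\]
a finite sum over the symmetric words with $\xi_w=\xi$.
\end{corollary}

\begin{proof}
Choose an infinite independent sequence $(\epsilon_j)$ satisfying
\eqref{eq.coins}. Almost surely only finitely many terms equal $1$. Let
$\gamma$ be the index of the last one, or $0$ if there is none. Write
$w^{(g)}$ for the word \eqref{eq.eps}. For $g\ge\gamma$ we have
$w^{(g)}=0^{g-\gamma}w^{(\gamma)}1^{g-\gamma}$. So $w^{(g)}$ and
$w^{(\gamma)}$ have equally many descents, and their polygons differ only by
slopes $0$ and $1$. The polygon of $w^{(\gamma)}$ has no such slopes, because
this word is empty or begins with $1$ and ends with $0$. Now apply Theorem
\ref{thm.pol} and the bound $\Prob(\gamma>g)\le\sum_{j>g}x^j$.
\end{proof}

Here are the limiting probabilities of the polygons with $1\le\gamma\le4$,
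divided by the probability $\prod_{j\ge1}(1+x^j)^{-1}$ of being ordinary.
\[
\begin{array}{c|c|l}
\gamma&\text{slopes}&\text{relative probability}\\ \hline
1&1/2&x\\
2&1/2&x^2+x^3\\
3&1/3,\ 2/3&x^3\\
3&1/2&x^4+x^5+x^6\\
4&1/4,\ 3/4&x^4\\
4&1/3,\ 1/2,\ 2/3&x^5\\
4&1/2&x^6+2x^7+x^8+x^9+x^{10}
\end{array}
\]

\subsection{Comparison with the codimensions of Newton strata}
By a theorem of Oort \cite{oort01}, the Newton stratum of a symmetric polygon
$\xi$ in the moduli space of principally polarized abelian varieties has
codimension
\[
\delta(\xi):=\sum_{i=1}^g\lceil\xi(i)\rceil.
\]

\begin{corollary}\label{cor.codim}
For random $b\in\mathcal Y_g$, the number $Z_g\Prob(\xi_b=\xi)$ is the value
at $x$ of a polynomial with non-negative integer coefficients that depends
only on $\xi$. Its lowest term is $x^{\delta(\xi)}$. If $\xi$ is supersingular,
then
\[
Z_g\Prob(\xi_b=\xi)\ge x^{\delta(\xi)}(1+x)^{\lfloor g/2\rfloor}.
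\]
\end{corollary}

\begin{proof}
Put $z=1$ in Theorem \ref{thm.pol}. The points $(i,\lceil\xi(i)\rceil)$ form
the path of a symmetric word with polygon $\xi$, and every other path with
this polygon lies on or above it. This gives the lowest term. If $\xi(i)=i/2$,
we may raise this lowest path by $1$ at any set of even abscissas in $[2,g]$,
and at their mirror images. This gives the inequality.
\end{proof}

So $q^{-\delta(\xi)}$ is the correct order of magnitude for fixed $g$ and
large $q$. For fixed $q$ and large $g$ it can be too small by an exponential
factor.

\subsection{Other groups and other Hodge polygons}\label{sub.groups}
Let $G$ be a split connected reductive group over $\mathbb Z_p$, with split
maximal torus $A$ and Borel subgroup $AU$. Put $K=G(\mathcal O)$. An element
$b\in G(L)$ has a dominant Newton point $\nu_b$ in
$\mathfrak a=X_*(A)\otimes\mathbb R$ (see \cite{kottwitz85}). It also has an
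Iwasawa projection $H(b)\in X_*(A)$, defined by $b\in U(L)p^{H(b)}K$. Give
$\mathfrak a$ an inner product invariant under the Weyl group, and let
$r(\lambda)$ be the dominant element closest to $\lambda\in\mathfrak a$. For
$GL_h$, up to the order of the coordinates, $r$ replaces a path by its convex
hull \cite[\S1.4]{kottwitz06}.

\begin{theorem}\label{thm.G}
Let $f$ be a compactly supported $K$-bi-invariant function on $G(L)$. For every
dominant $\nu\in\mathfrak a$,
\[
\int_{\{\nu_b=\nu\}}f(b)\,db=\int_{\{r(H(b))=\nu\}}f(b)\,db.
\]
In particular $\nu_b$ and $r(H(b))$ have the same law when $b$ is a random
element of any double coset $Kp^\mu K$.
\end{theorem}

This will be proved in \ref{sub.pfG}.

\subsection{Comparison with earlier work}
The laws of the $p$-rank and of the $a$-number, which are marginals of Theorem
\ref{thm.pol}, are due to Cais, Ellenberg and Zureick-Brown \cite{cezb13}.

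Cutting a $p$-adic group into pieces according to the valuations of
eigenvalues, and descending to Levi subgroups, is the basis of Clozel's formula
for compact traces \cite{clozel89,clozel90}. Theorem \ref{thm.G} is a close
relative of that formula for the trivial representation, and the technique of
section \ref{sec.int} is standard. Kret \cite{kret12} evaluated compact traces
for $GL_h$ in terms of Dyck paths, in order to count points on basic strata of
unitary Shimura varieties. The case of Theorem \ref{thm.unpol} in which $z=1$
and $\xi$ has a single slope should be regarded as a form of his computation.
For recent work on trace formulas for Newton strata see \cite{kelkar26}.

Those computations of Kret use bi-invariant functions, which do not see the
$a$-number. The main new point here is that the $a$-number is governed by the
peaks of the same path that governs the Newton polygon. There is an analogous
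phenomenon for plane curve singularities, where Oblomkov and Shende
\cite{os12} count ideals according to their number of generators. The form of
our induction, in which the isoclinic term is found by subtraction, goes back
to Harder and Narasimhan \cite{hn75}.

\section{Integration along the slope filtration}\label{sec.int}

\subsection{Measures}\label{sub.measures}
Let $G$ be as in \ref{sub.groups}. Let $P=MN$ be a standard parabolic subgroup
and $\bar N$ the unipotent radical of the opposite one. We use Gothic letters
for Lie algebras over $L$. We treat two situations together. In the first,
$\tilde G$, $\tilde P$, $\tilde M$ stand for $G(L)$, $P(L)$, $M(L)$. In the
second, $G=Sp_{2g}$, the set $\tilde G$ consists of the symplectic similitudes
over $L$ with multiplier $p$, and $\tilde P$, $\tilde M$ consist of its block
upper triangular and block diagonal elements.

These are $\mathbb Q_p$-analytic manifolds. Left translation identifies their
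tangent spaces with $\mathfrak g$, $\mathfrak p$, $\mathfrak m$. We use the
measures for which the standard $\mathcal O$-lattices in the Lie algebras have
volume $1$, and we do the same for $N(L)$ and $\bar N(L)$. Then $K$ has volume
\[
\eta_G:=|G(k)|\,q^{-\dim G},
\]
and $N(\mathcal O)$ has volume $1$. In the coordinates $y=mn$ the measure on
$\tilde P$ is $dy=dm\,dn$. The measure on $\tilde G$ is invariant under left
and right translation by $K$, hence under $\sigma$-conjugation
$b\mapsto\kappa b\sigma(\kappa)^{-1}$ by $\kappa\in K$.

\subsection{An integration formula}

\begin{lemma}\label{lem.int}
Let $\Omega$ be an open subset of $\tilde P$, stable under $\sigma$-conjugation
by $P(\mathcal O)$. Assume the following.
\begin{enumerate}
\item For $y\in\Omega$, all slopes of $\Ad(y)\sigma$ on
$\mathfrak g/\mathfrak p$ are negative.
\item If $\kappa\in K$ and $\kappa\Omega\sigma(\kappa)^{-1}$ meets $\Omega$,
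then $\kappa\in P(\mathcal O)$.
\end{enumerate}
Let $\Omega^K$ be the union of the sets $\kappa\Omega\sigma(\kappa)^{-1}$ for
$\kappa\in K$. Let $f$ be a locally constant, compactly supported function on
$\tilde G$ that is invariant under $\sigma$-conjugation by $K$. Then
\[
\frac1{\eta_G}\int_{\Omega^K}f(b)\,db=\frac1{\eta_M}\int_\Omega f(y)\,dy.
\]
\end{lemma}

\begin{proof}
Let $\bar N_1$ be the kernel of $\bar N(\mathcal O)\to\bar N(k)$, and let
$\kappa_i\in K$ represent the points of $(G/P)(k)$. The sets $\kappa_i\bar N_1$
together form a system of representatives for $K/P(\mathcal O)$. By (2), the
maps
\[
\bar N_1\times\Omega\to\tilde G,\qquad
(n,y)\mapsto\kappa_in\,y\,\sigma(\kappa_in)^{-1},
\]
are injective, and their images partition $\Omega^K$.

We claim that their Jacobians have absolute value $1$. By invariance we may
take $\kappa_i=n=1$. The differential is then the $\mathbb Q_p$-linear map
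\[
\bar{\mathfrak n}\oplus\mathfrak p\to\mathfrak g,\qquad
(X,Y)\mapsto Y+\Ad(y)^{-1}X-\sigma X.
\]
Its determinant is that of $\Ad(y)^{-1}-\sigma=\sigma\circ(\phi^{-1}-1)$ on
$\mathfrak g/\mathfrak p$, where $\phi=\Ad(y)\sigma$. By (1) the powers of
$\phi^{-1}$ tend to $0$, so this determinant is a unit. This proves the claim.

The integral over $\Omega^K$ is therefore $|(G/P)(k)|\,q^{-\dim N}$ times the
integral over $\Omega$, and this factor equals $\eta_G/\eta_M$.
\end{proof}

The sets $\Omega$ used below are defined by prescribing Newton points. They are
open. Indeed, if $q=p^n$, the slopes of $b\sigma$ in any representation are
determined by the valuations of the eigenvalues of the invertible linear map
$(b\sigma)^n$, and these are locally constant in $b$.

\subsection{Proof of Theorem \ref{thm.G}}\label{sub.pfG}
We use induction on the semisimple rank. Suppose first that $\nu$ is not
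central, and let $P=MN$ be the standard parabolic subgroup whose Levi factor
centralizes $\nu$. Let $\Omega$ be the set of $mn\in P(L)$ such that the Newton
point of $m$ in $M$ is $\nu$. For $y\in\Omega$ the subspace $\mathfrak p$ is the
part of $(\mathfrak g,\Ad(y)\sigma)$ of slope $\ge0$. Since $P$ is the
normalizer of $\mathfrak p$, both hypotheses of Lemma \ref{lem.int} hold.

We have $\Omega^K=\{b:\nu_b=\nu\}$. One inclusion holds because $mn$ and $m$
have the same slopes in every representation of $G$. For the other, suppose
that $\nu_b=\nu$. The slope homomorphism of $b$ is defined over $L$ and is fixed
by $\Ad(b)\sigma$ (see \cite[\S4]{kottwitz85}). By the Iwasawa decomposition
the parabolic subgroup it defines is $\kappa P\kappa^{-1}$ for some
$\kappa\in K$. Then $\kappa^{-1}b\sigma(\kappa)$ normalizes $P$, and its slope
homomorphism is conjugate to $\nu$ in $P$. So it lies in $\Omega$.

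Put $f_P(m)=\int_{N(L)}f(mn)\,dn$. This function is compactly supported and
$M(\mathcal O)$-bi-invariant. By the lemma, the left side of the identity to be
proved is $\eta_G/\eta_M$ times its analog for $M$ and $f_P$.

The same is true of the right side. Its integrand is right $K$-invariant and
$G(L)=P(L)K$, so the integral is $\eta_G/\eta_M$ times the integral over
$P(L)$. Moreover $H(mn)=H(m)$. Finally, by
\cite[Prop.~1.4.1(2)]{kottwitz06}, we have $r(\lambda)=\nu$ if and only if
$\nu-\lambda$ is a non-negative combination of the simple coroots of $M$. This
condition is the same for $G$ and for $M$. The induction hypothesis now proves
the theorem for $\nu$.

Now suppose that $\nu$ is central. The elements $\nu_b$, $H(b)$ and $r(H(b))$
have the same projection to the central subspace of $\mathfrak a$, since each
pairs with a character $\chi$ of $G$ to give $\val\chi(b)$. Hence the two sides
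have the same finite sum over all dominant $\nu'$ with central projection
$\nu$. The terms with $\nu'\ne\nu$ agree by the first case, so the remaining
terms agree as well.

\section{The $a$-number of a random extension}

\subsection{Two products}\label{sub.products}
We define bilinear operations $*$ and $\star$ on $\mathbb Q[z]$ by
\begin{align*}
z^i*z^j&:=\text{the average of }z^{i+j-\rk C},\\
z^i\star z^j&:=\text{the average of }z^{2i+j-\rk Q},\qquad
Q=\begin{pmatrix}\Sigma&C\\{}^tC&0\end{pmatrix}.
\end{align*}
Here $C$ runs over all $i\times j$ matrices over $k$, and $\Sigma$ over all
symmetric $i\times i$ matrices. The operation $*$ is commutative. Viewing
matrices as bilinear forms, and writing $E$ for the left kernel of $C$, we have
\begin{equation}\label{eq.rank}
\rk Q=2\rk C+\rk(\Sigma|_E).
\end{equation}

\begin{lemma}\label{lem.prod}
For all $s,t\ge0$ we have $R_s*R_t=R_{s+t}$ and $R_s\star S_t=S_{2s+t}$.
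\end{lemma}

\begin{proof}
An element of $\mathcal T_{s+t}$ and a symmetric element of
$\mathcal T_{2s+t}$ have the forms
\[
\begin{pmatrix}C&T\\T'&0\end{pmatrix},\qquad
\begin{pmatrix}\Sigma&C&T\\{}^tC&T_0&0\\{}^tT&0&0\end{pmatrix}.
\]
Here $T\in\mathcal T_s$ and $T',T_0\in\mathcal T_t$. The matrices $T_0$ and
$\Sigma$ are symmetric, and there are no other conditions.

The rank of the first matrix is $\rk T+\rk T'$ plus the rank of the restriction
of $C$ to the left kernel of $T$ and the right kernel of $T'$. Given $T$ and
$T'$, this restriction is uniformly distributed. This proves the first formula.

The rank of the second matrix is $2\rk T$ plus the rank of
$\left(\begin{smallmatrix}\Sigma&C\\{}^tC&T_0\end{smallmatrix}\right)$
restricted to $W\oplus k^t$, where $W$ is the left kernel of $T$. The form
$T_0$ is non-degenerate on any complement of its radical $W_0$. Splitting off
such a complement contributes $\rk T_0$ and leaves a form
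$\left(\begin{smallmatrix}\Sigma'&C'\\{}^tC'&0\end{smallmatrix}\right)$ on
$W\oplus W_0$. Here $C'$ is a restriction of $C$, and $\Sigma'$ differs from
$\Sigma|_W$ by a symmetric form independent of $\Sigma$. Given $T$ and $T_0$,
the pair $(\Sigma',C')$ is therefore uniformly distributed. This proves the
second formula.
\end{proof}

When $i=1$ the matrix $C$ vanishes with probability $x^j$, and $\Sigma$
vanishes with probability $x$. Hence
\[
z*z^j=z^j+(z-1)(xz)^j,\qquad z\star z^j=z^j+(z-1)(1+xz)(xz)^j.
\]
Since $R_1=z$, the lemma gives \eqref{eq.R} and \eqref{eq.S}.

\subsection{Pairs of subspaces}
Let $W=W_1\oplus W_2$ be a finite-dimensional vector space over $k$. Let
$I=I_1\oplus I_2$ and $J=J_1\oplus J_2$ be graded subspaces with
$\dim I_i+\dim J_i=\dim W_i$. Put $a_i=\dim(I_i\cap J_i)$.

\begin{lemma}\label{lem.pairs}
Let $u=1+\theta$ with $\theta:W_2\to W_1$ a uniformly chosen linear map. The
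average of $z^{\dim(I\cap uJ)}$ is $z^{a_1}*z^{a_2}$.
\end{lemma}

\begin{proof}
An element $(v_1,v_2)$ of $J$ is carried into $I$ if and only if
$v_2\in I_2\cap J_2$ and $v_1+\theta v_2\in I_1$. So
$\dim(I\cap uJ)=a_1+a_2-\rk C$, where
\[
C:I_2\cap J_2\to W_1/(I_1+J_1)
\]
is induced by $\theta$. This is a uniformly distributed map between spaces of
dimensions $a_2$ and $a_1$.
\end{proof}

\subsection{Pairs of Lagrangians}
Now let $W=W_1\oplus W_0\oplus W_{-1}$ be a symplectic space over $k$, with
$W_1$ and $W_{-1}$ isotropic, dual to each other, and orthogonal to $W_0$. Let
$N$ be the unipotent radical of the stabilizer of $W_1$ in $Sp(W)$. Let
$I=\bigoplus I_i$ and $J=\bigoplus J_i$ be graded Lagrangians, and put
$A_i=I_i\cap J_i$ and $a_i=\dim A_i$. Then $A_{-i}$ is the annihilator of
$I_i+J_i$ in $W_{-i}$. We assume that $\dim I_1+\dim J_1=\dim W_1$, so that
$a_1=a_{-1}$.

\begin{lemma}\label{lem.lagr}
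The average of $z^{\dim(I\cap uJ)}$ over $u\in N(k)$ is
$z^{a_{-1}}\star z^{a_0}$.
\end{lemma}

\begin{proof}
We can write
\[
u(v_1,v_0,v)=(v_1+\theta v_0+\tau v,\ v_0+\theta'v,\ v),
\]
where $\theta:W_0\to W_1$ is uniformly distributed and
$\langle v_0,\theta'v\rangle=-\langle\theta v_0,v\rangle$. For fixed $\theta$
the possible $\tau$ form a coset of the space of maps $\tau_0:W_{-1}\to W_1$
for which the form $\langle\tau_0v,v'\rangle$ is symmetric.

The form $C(v,v_0)=\langle\theta v_0,v\rangle$ on $A_{-1}\times A_0$ is
uniformly distributed. Let $E\subset A_{-1}$ be its left kernel. Then $E$
consists of the $v\in A_{-1}$ with $\theta'v\in I_0+J_0$, and the annihilator
of $E$ in $W_1$ is $I_1+J_1+\theta A_0$.

We must count the $(v_1,v_0,v)\in J$ such that
\begin{equation}\label{eq.system}
v\in A_{-1},\qquad v_0+\theta'v\in I_0,\qquad v_1+\theta v_0+\tau v\in I_1.
\end{equation}
The solutions with $v=0$ form a space of dimension $a_1+a_0-\rk C$. The first
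two conditions can be met exactly when $v\in E$, and they then determine
$v_0\in J_0$ modulo $A_0$. So
\[
\beta(v,v'):=\langle\theta v_0+\tau v,v'\rangle
\]
is a well-defined bilinear form on $E$. An element $v\in E$ extends to a
solution of \eqref{eq.system} if and only if $\beta(v,\cdot)=0$. Therefore
\begin{equation}\label{eq.dimlagr}
\dim(I\cap uJ)=2a_{-1}+a_0-2\rk C-\rk\beta.
\end{equation}

The form $\beta$ is symmetric. To see this, write $u(0,v_0,v)=y+\zeta$ with
$\zeta=\theta v_0+\tau v\in W_1$ and $y=(0,v_0+\theta'v,v)\in I$, and do the
same for $v'$. Since $I$ and $uJ$ are isotropic,
\[
0=\langle y+\zeta,y'+\zeta'\rangle
=\langle\zeta,v'\rangle+\langle v,\zeta'\rangle=\beta(v,v')-\beta(v',v).
\]
Adding $\tau_0$ to $\tau$ adds $\langle\tau_0v,v'\rangle$ to $\beta(v,v')$.
Hence, for fixed $\theta$, the form $\beta$ is uniformly distributed among the
symmetric forms on $E$. Now compare \eqref{eq.dimlagr} with \eqref{eq.rank}.
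\end{proof}

\section{Proofs of Theorems \ref{thm.pol} and \ref{thm.unpol}}
\label{sec.proofs}

\subsection{Two identities}\label{sub.two}
For a polygon $\xi$ of type $(c,d)$, let $\Phi(\xi)$ and $\Psi(\xi)$ be the left
and right sides in Theorem \ref{thm.unpol}, multiplied by $Z_{c,d}$. For a
symmetric polygon $\xi$ of type $(g,g)$, let $\Phi^{\mathrm s}(\xi)$ and
$\Psi^{\mathrm s}(\xi)$ be the left and right sides in Theorem \ref{thm.pol},
multiplied by $Z_g$. All four equal $1$ for the empty polygon.

A break point cuts $\xi$ into a left part $\xi'$ of type $(c',d')$ and a right
part $\xi''$ of type $(c'',d'')$. A symmetric polygon with more than one slope
has a break point of abscissa at most $g$. This point and its mirror image cut
it into three parts: a left part $\xi'$ of type $(c',d')$, a symmetric middle
part $\xi_0$ of type $(g_0,g_0)$ with $g_0=g-c'-d'\ge0$, and a right part dual
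to $\xi'$. All slopes of $\xi'$ are then less than $1/2$.

\begin{proposition}\label{prop.break}
In these two situations we have, respectively,
\begin{align}
\Phi(\xi)&=x^{d'c''}\,\Phi(\xi')*\Phi(\xi''),\label{eq.b1}\\
\Phi^{\mathrm s}(\xi)&=x^{d'g_0+d'(d'+1)/2}\,
\Phi(\xi')\star\Phi^{\mathrm s}(\xi_0).\label{eq.b2}
\end{align}
The same formulas hold with $\Psi,\Psi^{\mathrm s}$ in place of
$\Phi,\Phi^{\mathrm s}$.
\end{proposition}

\begin{proposition}\label{prop.total}
Summing over all polygons of type $(c,d)$, respectively all symmetric polygons
of type $(g,g)$, we have
\begin{align}
\sum_\xi\Phi(\xi)=\sum_\xi\Psi(\xi)&=\sum_{a\ge0}x^{a^2}\qb ca\qb da z^a,
\label{eq.t1}\\
\sum_\xi\Phi^{\mathrm s}(\xi)=\sum_\xi\Psi^{\mathrm s}(\xi)
&=\prod_{j=1}^g(1+x^jz).\label{eq.t2}
\end{align}
\end{proposition}

These propositions imply the theorems. By induction on $c+d$, Proposition
\ref{prop.break} gives $\Phi(\xi)=\Psi(\xi)$ whenever $\xi$ has a break point.
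Only one polygon of type $(c,d)$ has none, and \eqref{eq.t1} gives the equality
for that one. This proves Theorem \ref{thm.unpol}. Theorem \ref{thm.pol} then
follows in the same way, by induction on $g$. It remains to prove the
propositions.

\subsection{Integral extensions}
We use the notation of \ref{sub.measures}. Either $G=GL_h$ and
$\mathcal X=\mathcal X_{c,d}$, or $G=Sp_{2g}$ and $\mathcal X=\mathcal Y_g$. If
$mn\in\tilde P$ lies in $\mathcal X$, then so does $m$, since $m$ and $pm^{-1}$
are the block diagonal parts of $mn$ and $p(mn)^{-1}$. By the Cartan
decomposition, such an $m$ lies in $M(\mathcal O)tM(\mathcal O)$ for a diagonal
matrix $t\in\tilde M$ with entries $1$ and $p$.

\begin{lemma}\label{lem.ext}
For $m\in\tilde M\cap\mathcal X$ we have
$mN(L)\cap\mathcal X=N(\mathcal O)\,m\,N(\mathcal O)$. The set
$\{n\in N(L):mn\in\mathcal X\}$ has volume $q^\ell$, where $\ell$ is the number
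of roots $\alpha$ in $N$ with $\alpha(t)=p$.
\end{lemma}

\begin{proof}
Since $M(\mathcal O)$ normalizes $N(\mathcal O)$, we may assume that $m=t$.
Write $n\in N(L)$ as $n_+n_0n_-$, where the three factors are products of root
elements with $\alpha(t)$ equal to $p$, $1$, $p^{-1}$ respectively. Then
$tn=(tn_+t^{-1})(tn_0)n_-$. With respect to the decomposition into the
eigenspaces of $t$ for $1$ and $p$, this reads
\[
tn=\begin{pmatrix}1&0\\Y&1\end{pmatrix}
\begin{pmatrix}u_0&0\\0&pu_1\end{pmatrix}
\begin{pmatrix}1&Y'\\0&1\end{pmatrix}
=\begin{pmatrix}u_0&u_0Y'\\Yu_0&Yu_0Y'+pu_1\end{pmatrix},
\]
with $u_0,u_1$ unipotent. Suppose that $tn\in\mathcal X$. Then $u_0$ is
integral with determinant $1$, so $Y$ and $Y'$ are integral. The integrality of
$p(tn)^{-1}$ now shows that $u_1^{-1}$ is integral. Thus $tn_+t^{-1}$, $n_0$ and
$n_-$ lie in $N(\mathcal O)$. This proves one inclusion, and the other is
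clear. The volume is the index of $N(\mathcal O)\cap tN(\mathcal O)t^{-1}$ in
$N(\mathcal O)$, which is $q^\ell$.
\end{proof}

The measure $dn$ on $mN(L)\cap\mathcal X$ is invariant under $N(\mathcal O)$ on
both sides. After normalization it is therefore the law of $y=n_1mn_2$, with
$n_1,n_2$ independent and Haar distributed in $N(\mathcal O)$. Denoting
reduction modulo $p$ by a bar, we have
\[
I(y)=\bar n_1I(m),\qquad J(y)=\sigma^{-1}(\bar n_2)^{-1}J(m).
\]
It follows that
\begin{equation}\label{eq.fiber}
\int_{\{n:\,mn\in\mathcal X\}}z^{a(mn)}\,dn
=\frac{q^\ell}{|N(k)|}\sum_{u\in N(k)}z^{\dim(I(m)\cap uJ(m))}.
\end{equation}
The subspaces $I(m)$ and $J(m)$ are graded, with complementary dimensions in
each block. So the average on the right is given by Lemma \ref{lem.pairs} or
Lemma \ref{lem.lagr} when $P$ is maximal.

\subsection{Proof of Proposition \ref{prop.break} for $\Phi$ and
$\Phi^{\mathrm s}$}
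The map $b\mapsto I(b)$ identifies $\mathcal X_{c,d}/K$ with a Grassmannian,
which has $q^{cd}Z_{c,d}$ points. It identifies $\mathcal Y_g/K$ with the
Lagrangian Grassmannian, which has $q^{g(g+1)/2}Z_g$ points. Hence
\begin{equation}\label{eq.norm}
\frac1{\eta_G}\int_{\{b\in\mathcal X:\,\xi_b=\xi\}}z^{a(b)}\,db=
\begin{cases}
q^{cd}\,\Phi(\xi)&\text{if }G=GL_h,\\
q^{g(g+1)/2}\,\Phi^{\mathrm s}(\xi)&\text{if }G=Sp_{2g}.
\end{cases}
\end{equation}

Let $G=GL_h$, and let $P$ stabilize the span of the first $c''+d''$ basis
vectors. Let $\Omega$ consist of the elements of $\tilde P$ whose first and
second diagonal blocks have Newton polygons $\xi''$ and $\xi'$. An isocrystal
over a perfect field is the direct sum of its isoclinic parts. So one with
polygon $\xi$ has exactly one subisocrystal with polygon $\xi''$. As $K$ acts
transitively on subspaces of a given dimension, we get
$\Omega^K=\{b:\xi_b=\xi\}$, and hypothesis (2) of Lemma \ref{lem.int} holds.
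The slopes on $\mathfrak g/\mathfrak p$ are differences $\lambda'-\lambda''$
between slopes of $\xi'$ and slopes of $\xi''$, so hypothesis (1) holds too.

Apply Lemma \ref{lem.int} to the function equal to $z^{a(b)}$ on $\mathcal X$
and to $0$ elsewhere. Integrate first over $N(L)$, using \eqref{eq.fiber} and
Lemma \ref{lem.pairs}. Here $\ell=d''c'$. Then use \eqref{eq.norm} for $G$ and
for the two factors of $M$. The result is
\[
q^{cd}\,\Phi(\xi)=q^{d''c'}\,q^{c'd'}\,q^{c''d''}\,\Phi(\xi')*\Phi(\xi''),
\]
which is \eqref{eq.b1}.

Now let $G=Sp_{2g}$, and let $P$ stabilize the span of the first $c'+d'$ basis
vectors. An element of $\tilde M$ has three blocks $(b_1,b_0,b_{-1})$. The
first is determined by the last, being $p$ times its inverse adjoint. Let
$\Omega$ consist of the elements of $\tilde P$ for which $b_{-1}$ and $b_0$ have
Newton polygons $\xi'$ and $\xi_0$. For such an element, the Levi component lies
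in $\mathcal Y_g$ if and only if
$(b_{-1},b_0)\in\mathcal X_{c',d'}\times\mathcal Y_{g_0}$.

If $b\in\tilde G$ has polygon $\xi$, it has a unique subisocrystal with polygon
dual to $\xi'$. This subspace is isotropic, because its slopes exceed $1/2$.
As before, $\Omega^K=\{b:\xi_b=\xi\}$ and hypothesis (2) holds. Hypothesis (1)
holds because the slopes strictly decrease from each block to the next. The
first block of $t$ has $c'$ entries equal to $p$, the middle block has $g_0$
entries equal to $1$, and so
\[
\ell=c'g_0+c'(c'+1)/2.
\]
Lemma \ref{lem.int}, \eqref{eq.fiber}, Lemma \ref{lem.lagr} and
\eqref{eq.norm} now give
\[
q^{g(g+1)/2}\,\Phi^{\mathrm s}(\xi)
=q^\ell\,q^{c'd'}\,q^{g_0(g_0+1)/2}\,\Phi(\xi')\star\Phi^{\mathrm s}(\xi_0).
\]
Since $g=g_0+c'+d'$, this is \eqref{eq.b2}.

\subsection{Proof of Proposition \ref{prop.break} for $\Psi$ and
$\Psi^{\mathrm s}$}
A path with polygon $\xi$ passes through every break point of $\xi$. So the
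words with polygon $\xi$ are exactly the concatenations $w=w'w''$ with
$\xi_{w'}=\xi'$ and $\xi_{w''}=\xi''$. The last letter of $w'$ is at most the
last slope of $\xi'$, and the first letter of $w''$ is at least the first slope
of $\xi''$. These letters are therefore $0$ and $1$, and there is no descent at
the junction. Thus
\[
\des(w)=\des(w')+\des(w''),\qquad \inv(w)=\inv(w')+\inv(w'')+d'c''.
\]
Lemma \ref{lem.prod} now gives \eqref{eq.b1} for $\Psi$.

Likewise, the symmetric words with polygon $\xi$ are the words
$w=w'w^0\bar w'$. Here $\xi_{w'}=\xi'$, the word $w^0$ is symmetric with polygon
$\xi_0$, and $\bar w'$ is obtained from $w'$ by reversing it and exchanging $0$
with $1$. Again there are no descents at the junctions, so
$\des(w)=2\des(w')+\des(w^0)$. A letter $1$ of $w'$ contributes to $e(w)$ the
number $g_0+1$ plus the number of later letters of $w'$. Hence
\[
e(w)=e(w^0)+\inv(w')+d'g_0+d'(d'+1)/2.
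\]
Lemma \ref{lem.prod} now gives \eqref{eq.b2} for $\Psi$ and
$\Psi^{\mathrm s}$.

\subsection{Proof of Proposition \ref{prop.total}}
The sums of $\Phi$ and $\Phi^{\mathrm s}$ give the law of the $a$-number alone,
and we recall the count (compare \cite{cezb13}). A random $b$ is
$\kappa_1t\kappa_2$, with $t$ the diagonal matrix of \ref{sub.model} and
$\kappa_1,\kappa_2$ independent and Haar distributed in $K$. The subspace
$I(b)$ depends only on $\kappa_1$, and $J(b)$ only on $\kappa_2$. So they are
independent and uniformly distributed. For fixed $I$, the number of $J$ with
$\dim(I\cap J)=a$ is
\[
q^{cd}\,x^{a^2}\qb ca\qb da\qquad\text{or}\qquad
q^{g(g+1)/2}\,x^{a(a+1)/2}\qb ga,
\]
in the unpolarized and the Lagrangian case respectively. In the first case one
chooses $I\cap J$, the image of $J$ in $k^h/I$, and a linear map from that image
to $I/(I\cap J)$. In the second one chooses $I\cap J$ and a symmetric matrix of
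size $g-a$. Together with the $q$-binomial theorem, this proves the statements
about $\Phi$ and $\Phi^{\mathrm s}$.

Next put $B_{c,d}(z)=\sum_w x^{\inv(w)}R_{\des(w)}(z)$, the sum being over all
words of type $(c,d)$. It equals $1$ if $cd=0$, in agreement with
\eqref{eq.t1}. Let $c,d\ge1$. Appending $1$ to a word changes neither $\inv$ nor
$\des$. Appending $0$ to a word of type $(c-1,d)$ increases $\inv$ by $d$, and
it creates a descent exactly when that word ends in $1$. By \eqref{eq.R},
\begin{equation}\label{eq.Bcd}
B_{c,d}(z)-B_{c,d-1}(z)=x^d\bigl(B_{c-1,d}(z)+(z-1)B_{c-1,d-1}(xz)\bigr).
\end{equation}
We check that the right side of \eqref{eq.t1} satisfies the same recursion,
using
\[
\qb na=\qb{n-1}a+x^{n-a}\qb{n-1}{a-1}=x^a\qb{n-1}a+\qb{n-1}{a-1}.
\]
On substituting it into \eqref{eq.Bcd}, the coefficient of $z^a$ on the left
becomes $x^{d+a^2-a}\qb ca\qb{d-1}{a-1}$. On the right it becomes
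$x^{d+a^2-a}$ times
\[
x^a\qb{c-1}a\left(\qb da-x^a\qb{d-1}a\right)+\qb{c-1}{a-1}\qb{d-1}{a-1}
=\qb ca\qb{d-1}{a-1}.
\]
This proves \eqref{eq.t1}.

Finally put $B_g(z)=\sum_wx^{e(w)}S_{\des(w)}(z)$, the sum being over all
symmetric words of length $2g$. Then $B_0=1$ and $B_1=1+xz$. Let $g\ge2$.
Adjoining the two outer letters in \eqref{eq.eps} increases $e$ by
$g\epsilon_g$. It creates two descents if $(\epsilon_g,\epsilon_{g-1})=(1,0)$,
and none otherwise. By \eqref{eq.S},
\[
B_g(z)=(1+x^g)B_{g-1}(z)+x^g(z-1)(1+xz)B_{g-2}(xz).
\]
If \eqref{eq.t2} holds for $g-1$ and $g-2$, then
$(1+xz)B_{g-2}(xz)=B_{g-1}(z)$, and therefore
\[
B_g(z)=(1+x^gz)B_{g-1}(z).
\]
This proves \eqref{eq.t2} by induction.

\end{document}
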